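\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Loss}{\operatorname{Loss}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\us}{\underline{s}}

\title{Distributional Robustness Beyond Two Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has one item and faces $n$ bidders with i.i.d.\ values. She knows the mean of the values and an upper bound on them, and she wants the truthful auction with the highest worst-case revenue. Bachrach and Talgam-Cohen found this auction for two bidders, showed that its format can fail with three, and left the case $n\ge3$ open.

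We solve the three-bidder problem for every mean. The max-min mechanism is a second-price auction with random \emph{personalized} reserves, given in closed form. When the mean exceeds about $0.367$ times the upper bound, two bidders face no reserve and the third faces a random one. For every larger $n$ we find an exact max-min auction when the mean is exponentially small in $n$. For a fixed mean, we show that the best guarantee approaches the mean at rate $e^{-n}$, and we determine the leading constant. With a common random reserve, the second-price auction achieves only the rate $n^{-2}$.
\end{abstract}

\section{Introduction}

\noindent{\bf Selling with a known mean.}
Myerson's optimal auction~\cite{Myerson} is tuned to the distribution of values. Suppose the seller knows only that values are i.i.d., lie in $[0,1]$, and have mean $\mu$. She can then rank auctions by the revenue they guarantee against all such distributions. This defines a zero-sum game in which she picks a truthful auction and an adversary picks the distribution. We write $V_n(\mu)$ for the best guarantee with $n$ bidders.

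\medskip
\noindent{\bf What is known.}
For one bidder, the optimum is a log-uniform random price~\cite{Carrasco}. For two bidders, it is a second-price auction with a random reserve. This is the main theorem of Bachrach and Talgam-Cohen~\cite{BT}, and it was also obtained by Zhang~\cite{Zhang}. For $n\ge3$, the paper~\cite{BT} computes the best common random reserve, which bounds $V_n(\mu)$ from below. Chen and Yang~\cite{CY} find the distribution that minimizes the revenue of a seller who is told the distribution, which bounds $V_n(\mu)$ from above.

\medskip
\noindent{\bf The remaining gap and our main result.}
These bounds differ already for three bidders. At $\mu=2/3$, for example, they are $0.625$ and about $0.6369$. Open Question~1 of~\cite{BT} asks for the max-min auction when $n\ge3$. The i.i.d.\ distributions do not form a convex set, so the minimax theorem does not say whether the upper bound can be reached. {\bf We show that with three bidders it is reached for every $\mu$, by a second-price auction whose random reserve may differ between bidders.}

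\subsection{Our Contribution and Takeaways}

\noindent{\bf Three bidders.}

\begin{theorem*}[Informal, see Theorem~\ref{thm:three}]
For $n=3$ and every $\mu\in(0,1)$, the game has an explicit equilibrium. There are constants $\mu_0\approx0.367$ and $\lambda_0\approx1.0894$ such that:
\begin{itemize}
\item If $\mu\ge\mu_0$, the seller runs a second-price auction in which a single bidder faces a random reserve, and $V_3(\mu)=1-\lambda_0(1-\mu)$.
\item If $\mu<\mu_0$, she randomizes between a reserve for one bidder and a reserve for all. Here $V_3(\mu)=1-(1-a)^3$, where $a\in(0,1)$ solves $a(1-\log a)=\mu$.
\end{itemize}
\end{theorem*}

\noindent{\bf Economic interpretation.}
A reserve extracts revenue from a lone high bidder, but it risks leaving the item unsold. With three bidders the seller can avoid this risk. Two bidders compete freely and secure a sale, while the third must clear a reserve to take the item from them.

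\medskip
\noindent{\bf More bidders.}

\begin{theorem*}[Informal, see Theorems~\ref{thm:small} and~\ref{thm:rate}]
There is an absolute constant $c_0>0$ such that for $n\ge4$:
\begin{itemize}
\item If $\mu\le c_0n^{-6}e^{-n}$, a second-price auction with random personalized reserves is exactly max-min optimal.
\item If $\mu\ge(n+1)e^{-n}$, then $V_n(\mu)=\mu-(1+o(1))(1-\mu)e^{-n}$ as $n\to\infty$, uniformly in $\mu$. An auction that does not use $\mu$ achieves this estimate.
\end{itemize}
\end{theorem*}

For comparison, fix $\mu$ and let $n$ be large. By~\cite[Theorem~4.1]{BT}, the best second-price auction with a common random reserve guarantees $\mu-(1+o(1))(1-\mu)/(2n^2)$.

We do not settle the open question for all $n$. When $n\ge4$ and $\mu>c_0n^{-6}e^{-n}$, we do not identify an exactly optimal auction.

\subsection{Our Techniques}

Under a common reserve, revenue is an integral of a function of the CDF $F(v)$, and the adversary's problem can be solved one point at a time~\cite{BT,Suz}. A personalized reserve couples the values of $F$ at different points. For three bidders we integrate the coupling term by parts. Monotonicity of $F$ controls the resulting integral, and the mean constraint controls the boundary term. When the personalized reserve has constant density, both have the right sign. For the one other density that we need, the errors are bounded by Cauchy--Schwarz.

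For general $n$ and small $\mu$, we place the personalized reserves far in the tail and bound the coupling by Hardy's inequality. For the exponential rate, we use a losing bid as a lower bound on the higher values, and run a pooling auction above it.

\subsection{Additional Related Work}

\noindent{\bf Worst-case distributions.}
The adversary's distributions in our equilibria are due to Chen and Yang~\cite{CY}, who ask whether a single mechanism can attain their bound. Our contribution is the seller's side.

\medskip
\noindent{\bf Other statistics and benchmarks.}
Bachrach, Chen, Talgam-Cohen, Yang and Zhang~\cite{BCTYZ} treat any number of bidders when the seller knows expected order statistics in place of the mean. In that model, common reserves suffice to attain the Bayesian min-max revenue. Theorems~\ref{thm:three} and~\ref{thm:small} establish the same equality of values for a known mean. Anunrojwong, Balseiro and Besbes~\cite{ABB1,ABB2} study regret with a known support. We use their reserve distribution from~\cite{ABB1} as one ingredient of Theorem~\ref{thm:small}, and their pooling auctions from~\cite{ABB2} in Theorem~\ref{thm:rate}.

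\medskip
\noindent{\bf Large markets and auction formats.}
Suzdaltsev~\cite{Suz} shows that the guarantee of the plain second-price auction tends to $\mu$. Che~\cite{Che} allows arbitrary correlation and obtains the rate $O(1/n)$. Personalized reserves are standard in Bayesian design~\cite{HR}, as is selling to the top bidders conditionally on the remaining bids~\cite{DFK}.

\section{Model}

\subsection{Auctions and the Zero-Sum Game}

We normalize the upper bound on values to $1$. Let $\calF(\mu)$ be the set of distributions on $[0,1]$ with mean $\mu\in(0,1)$. Let $\calM$ be the set of truthful auctions, that is, the possibly randomized mechanisms that are dominant-strategy incentive compatible and individually rational. Write $\Rev_F(M)$ for the expected revenue of $M$ on $n$ i.i.d.\ values from $F$, so that
\[
V_n(\mu)=\sup_{M\in\calM}\inf_{F\in\calF(\mu)}\Rev_F(M).
\]
A pair $(M^*,F^*)\in\calM\times\calF(\mu)$ is an \emph{equilibrium} if
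\[
\Rev_{F^*}(M)\le\Rev_{F^*}(M^*)\le\Rev_F(M^*)\qquad\text{for all }M\in\calM,\ F\in\calF(\mu).
\]

\noindent{\bf Two-tier auctions.}
Let $2\le r\le n$ and $\sigma\le\tau$. In the auction $\mathcal A(r,\sigma,\tau)$, a random set of $r$ \emph{insiders} has reserve $\sigma$, and the remaining \emph{outsiders} have reserve $\tau$. Bids that do not exceed their reserves are discarded. The highest remaining bidder wins, and pays the maximum of his reserve and the other remaining bids. This auction is truthful.

We describe a mixture of such auctions by a finite measure. The seller normalizes the measure, which does not affect the adversary's best response.

\subsection{The Adversary's Distribution}

Fix $k\in[0,1)$ and $H>1$, and change coordinates by
\[
s=\frac{H(v-k)}{1-k}\in[\us,H],\qquad \us=-\frac{kH}{1-k}.
\]
Put $z=z(s)=1-1/s$ for $s\ge1$, and $z=0$ for $s<1$. Let $F_{k,H}$ have CDF $z(s)$ for $s<H$ and an atom of mass $1/H$ at $s=H$. In the original units its mean is
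\begin{equation}\label{eq:mean}
k+(1-k)\frac{1+\log H}{H}.
\end{equation}
Unless stated otherwise, CDFs and reserves are written in the coordinate $s$, so ``no reserve'' means reserve $\us$. The adversary maximizes the rescaled loss
\[
\Loss_F(M)=\frac{H\,(1-\Rev_F(M))}{1-k},
\]
which we extend linearly to unnormalized mixtures. Let $C_r(x)=rx^{r-1}-(r-1)x^r$. Then $C_r(F)$ is the CDF of the second-highest of $r$ values, and
\begin{equation}\label{eq:primitive}
(sz^r)'=C_r(z).
\end{equation}

\begin{claim}\label{clm:loss}
For every $F$,
\[
\Loss_F(\mathcal A(r,\sigma,\tau))=F(\tau)^{n-r}\Big[(\sigma-\us)F(\sigma)^r+\int_\sigma^\tau C_r(F)\,ds\Big]+\int_\tau^H C_n(F)\,ds.
\]
\end{claim}
\begin{proof}
The loss is the integral over $s\in[\us,H]$ of the probability that the rescaled revenue is at most $s$. For $s<\sigma$, this event says that all bids are discarded. For $\sigma\le s<\tau$, it says that all outsiders are discarded and at most one insider exceeds $s$. For $s\ge\tau$, it says that at most one bidder exceeds $s$.
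\end{proof}

The next claim is the usual virtual-value computation~\cite{Myerson,CY}.

\begin{claim}\label{clm:upper}
Against $F_{k,H}$, no truthful auction earns more than $1-(1-k)(1-1/H)^n$. The auction $\mathcal A(r,\sigma,\tau)$ with $\tau<H$ earns exactly this amount if $k=0$ or $\sigma=\us$.
\end{claim}
\begin{proof}
Work first in the original units, and let $f$ be the density of $F=F_{k,H}$ below $1$. Fix the other bids. A bidder with allocation rule $x(\cdot)$ pays at most $vx(v)-\int_0^vx$. On the continuous part of the support, $vf(v)-(1-F(v))=kf(v)$. So his expected payment is at most $k\int xf+x(1)/H$. Summing over bidders, revenue is at most $k\Pr[\max_iv_i<1]+\Pr[\max_iv_i=1]$, which is the stated bound.

For the second assertion, Claim~\ref{clm:loss} and~\eqref{eq:primitive} give loss $H(1-1/H)^n$.
\end{proof}

With interim allocations in place of $x$, the same upper bound holds for Bayesian mechanisms. For the mixtures that we construct, it therefore remains to prove that $F_{k,H}$ maximizes the loss. For a competing CDF $F$ we write $u=z-F$. The mean constraint is then
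\begin{equation}\label{eq:u}
\int_{\us}^H u\,ds=0.
\end{equation}

\section{The Case of Three Bidders}

Define
\[
h(x)=\frac{x+(1-x)\log(1-x)}{x^2}=\sum_{i\ge0}\frac{x^i}{(i+1)(i+2)},\qquad 0\le x<1.
\]
Let $H_0\approx8.577$ be the solution in $(1,\infty)$ of $(H+2)\log H=3(H-1)$. Claim~\ref{clm:P} shows that it is unique. Put
\[
\mu_0=\frac{1+\log H_0}{H_0},\qquad \lambda_0=\frac{3(1-1/H_0)^2}{\log H_0}=\frac{(1-1/H_0)^3}{1-\mu_0}.
\]

\begin{theorem}[Main: three bidders]\label{thm:three}
Let $n=3$. For every $\mu\in(0,1)$, the following pair $(M^*,F^*)$, with $F^*=F_{k,H}$, is an equilibrium.
\begin{enumerate}
\item If $\mu\ge\mu_0$, then $H=H_0$ and $k=(\mu-\mu_0)/(1-\mu_0)$. The auction $M^*$ has two insiders with no reserve. In the original units, the outsider's reserve has CDF
\[
\lambda_0\,h'(F^*(v)),\qquad 0\le v<1.
\]
The value is $V_3(\mu)=1-\lambda_0(1-\mu)$.
\item If $\mu<\mu_0$, then $k=0$ and $H>H_0$ solves $(1+\log H)/H=\mu$. The auction $M^*$ is the mixture~\eqref{eq:mixture} with the densities~\eqref{eq:choice}. The value is $V_3(\mu)=1-(1-1/H)^3$.
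\end{enumerate}
\end{theorem}

\noindent{\bf Proof overview.}
Section~\ref{sec:lagr} gives a condition under which $F^*$ is a stationary point for the adversary, and computes the remainder exactly. Section~\ref{sec:cand} solves this condition in two ways and combines the solutions. Section~\ref{sec:proof} shows that each solution has a nonnegative remainder.

\subsection{The Lagrangian and Its Remainder}\label{sec:lagr}

Given densities $\varphi,\psi\ge0$ on $[1,H]$, consider the mixture
\begin{equation}\label{eq:mixture}
\tfrac16\,\mathcal A(3,\us,\us)+\int_1^H\varphi(s)\,\mathcal A(2,\us,s)\,ds+\int_1^H\psi(s)\,\mathcal A(3,s,s)\,ds.
\end{equation}
We require $\psi=0$ if $k>0$. Set $\varphi=\psi=0$ below $1$, and let
\[
S(s)=\tfrac16+\int_1^s(\varphi+\psi),\qquad b(s)=\tfrac12-\int_1^s\varphi z.
\]
By Claim~\ref{clm:loss}, the loss of the mixture is
\begin{equation}\label{eq:loss3}
\Loss_F=\int_{\us}^H\Big[S\,C_3(F)+C_2(F)\int_s^H\varphi F+s\psi F^3\Big]ds.
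\end{equation}

\begin{definition}
A pair $(\varphi,\psi)$ of continuous nonnegative functions is \emph{stationary on $[1,T]$} if
\begin{equation}\label{eq:foc}
2zb+3z^2S=\log s\qquad(1\le s\le T).
\end{equation}
For such a pair, any $H\le T$, and any CDF $F$ on $[\us,H]$, define
\begin{gather*}
\beta(s)=\int_s^H\varphi u,\qquad A=b+S(4z-3+2F)-s\psi(2z+F),\\
\Delta=\int_{\us}^H\big[Au^2-\beta u(2-z-F)\big]ds.
\end{gather*}
\end{definition}

Both~\eqref{eq:foc} and $\Delta$ are affine in $(\varphi,\psi)$. Differentiating~\eqref{eq:foc} and multiplying by $s$ gives
\begin{equation}\label{eq:slope}
2(1-z)b+6z(1-z)S+sz^2(\varphi+3\psi)=1.
\end{equation}
This identity also holds for $s<1$.

\begin{claim}\label{clm:expand}
If the pair is stationary, $b(H)=0$, and $F$ satisfies~\eqref{eq:u}, then $\Loss_{F^*}-\Loss_F=\Delta$.
\end{claim}
\begin{proof}
Since $b(H)=0$, we have $\int_s^H\varphi z=b$ and $\int_s^H\varphi F=b-\beta$. The three terms of~\eqref{eq:loss3} expand as
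\begin{align*}
C_3(z)-C_3(F)&=6z(1-z)u+(4z-3+2F)u^2,\\
bC_2(z)-(b-\beta)C_2(F)&=2(1-z)bu+bu^2+\beta C_2(z)-\beta u(2-z-F),\\
z^3-F^3&=3z^2u-(2z+F)u^2.
\end{align*}
By Fubini's theorem and~\eqref{eq:primitive}, $\int\beta C_2(z)=\int sz^2\varphi u$. By~\eqref{eq:slope}, the terms linear in $u$ therefore add up to $\int u=0$. The remaining terms form $\Delta$.
\end{proof}

\begin{claim}\label{clm:A}
For a stationary pair, $A=F/3$ when $s<1$, and $A\ge(s-1)\varphi+(2S-s\psi)F$ when $s>1$.
\end{claim}
\begin{proof}
The case $s<1$ follows from $z=0$, $b=1/2$ and $S=1/6$. For $s>1$, equation~\eqref{eq:foc} gives $(z^2b+z^3S)'=s^{-2}\log s+z^3\psi$. Hence
\[
z^2b+z^3S=z-(1-z)\log s+\int_1^sz^3\psi.
\]
Adding $1-z$ times~\eqref{eq:foc} and subtracting $z$ times~\eqref{eq:slope}, we get
\[
z^2\big[b+(4z-3)S-sz(\varphi+3\psi)\big]=\int_1^sz^3\psi\ge0.
\]
The claim follows because $sz=s-1$ and $\psi\ge0$.
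\end{proof}

\subsection{Candidate Equilibrium}\label{sec:cand}

Our first stationary pair uses only personalized reserves.

\begin{claim}\label{clm:P}
The pair $\mathsf P$ given by $\varphi=h''(z)/s^2$ and $\psi=0$ is stationary on $[1,\infty)$. Its function $b=b_{\mathsf P}$ is strictly decreasing and vanishes at $H_0<14$. Moreover, $\varphi(1)=1/6$, the function $\varphi$ is decreasing, $(s+3)\varphi$ is increasing, and $\int_1^{14}\varphi<4/3$.
\end{claim}
\begin{proof}
We have $S=h'(z)$ and $b=h(z)-zh'(z)$. So the left side of~\eqref{eq:foc} is $\frac{d}{dz}(z^2h(z))=\log s$. It follows that $b=3h(z)-(\log s)/z$, which has the sign of $3(s-1)-(s+2)\log s$ for $s>1$. Since $b(1)=1/2$, $b'=-z\varphi<0$ and $16\log14>39$, the zero of $b$ is unique and is less than $14$.

The series for $h$ gives
\[
E(z):=(1-z)h''(z)=\sum_{i\ge0}e_iz^i,\qquad e_i=\frac{4(i+1)}{(i+2)(i+3)(i+4)}.
\]
For $i\ge1$, the ratio $e_i/e_{i-1}=(i+1)^2/(i(i+4))$ lies in $[3/4,1)$. The lower bound is equivalent to $(i-2)^2\ge0$. Hence all nonconstant coefficients of $\varphi=(1-z)E$ are negative, and all those of $(s+3)\varphi=(4-3z)E$ are nonnegative.

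Finally, $h(13/14)=0.8583\ldots$, so $S=(\log s)/z^2-2h(z)/z$ is less than $1.22$ at $s=14$.
\end{proof}

In the second pair, the outsider's reserve has constant density.

\begin{claim}\label{clm:U}
For $T\ge14$, put $c=1/(2(T-1-\log T))$ and $g(s)=(2h(z)-1)/z$. The pair $\mathsf U_T$ given by
\[
\varphi=c,\qquad \psi=\frac{(1-cz)g-c(s+1)}{3s}
\]
is stationary on $[1,T]$. It satisfies $b>0$ on $[1,T)$, $b(T)=0$, and $s\psi\le2S$.
\end{claim}
\begin{proof}
Here $b=1/2-c(s-1-\log s)$, which gives the assertions about $b$. Equation~\eqref{eq:foc} requires
\[
S=\frac{\log s-z}{3z^2}+\frac{2c}{3}\Big(s-\frac{\log s}{z}\Big).
\]
The right side tends to $1/6$ as $s\downarrow1$. Its derivative is $c+\psi$, because
\[
s\Big(\frac{\log s-z}{z^2}\Big)'=g,\qquad s\Big(\frac{\log s}{z}\Big)'=h(z)=\frac{1+zg}{2}.
\]

It remains to bound $\psi$. Expanding in powers of $z$ shows that
\[
g(s)=2\int_0^1t(1-t)\frac{s}{(1-t)s+t}\,dt.
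\]
Thus $g$ is increasing and concave, with $g(1)=1/3$ and $g<1$. We have $3s\psi\ge(1-c)g-c(s+1)$. This lower bound is concave, so it suffices to check it at the endpoints. At $s=1$ it is positive, since $c<1/7$. At $s=T$ we need
\[
g(T)\ge\frac{T+1}{2T-3-2\log T}=\Big(2-\frac{5+2\log T}{T+1}\Big)^{-1}.
\]
For $T\ge14$ the left side increases and the right side decreases. At $T=14$ they are $0.771\ldots$ and $0.760\ldots$. So $\psi\ge0$. Finally, $s\psi\le1/3\le2S$.
\end{proof}

The seller uses the following pair, restricted to $[1,H]$:
\begin{equation}\label{eq:choice}
(\varphi,\psi)=\begin{cases}
\theta\,\mathsf P+(1-\theta)\,\mathsf U_{14}&H_0\le H<14,\\
\mathsf U_H&H\ge14,
\end{cases}
\qquad
\theta=\frac{b_{\mathsf U_{14}}(H)}{b_{\mathsf U_{14}}(H)-b_{\mathsf P}(H)}.
\end{equation}
In the first case $\theta\in(0,1]$. In both cases the pair is stationary and $b(H)=0$. At $H=H_0$ it equals $\mathsf P$, and~\eqref{eq:foc} gives total weight $S(H_0)=1/\lambda_0$. After normalization, this is the auction in part~1 of Theorem~\ref{thm:three}.

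\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:proof}

\begin{claim}\label{clm:key}
Let $F$ satisfy~\eqref{eq:u}. Then $\Delta\ge0$ for $\mathsf U_T$ whenever $H\le T$, and for $\mathsf P$ whenever $H\le14$.
\end{claim}
\begin{proof}
Write $\varphi_1=\varphi(1)$ and $\beta_1=\beta(1)$. Using~\eqref{eq:u}, define
\[
\eta=\int_{\us}^1F=\int_1^Hu\ge0,\qquad \gamma=\int_1^H(\varphi_1-\varphi)u=\varphi_1\eta-\beta_1.
\]
Then
\begin{equation}\label{eq:square}
2\beta_1\eta-\frac{\beta_1^2}{\varphi_1}=\frac{\varphi_1^2\eta^2-\gamma^2}{\varphi_1}.
\end{equation}
By Claim~\ref{clm:A}, the interval $[\us,1]$ contributes at least $\beta_1\int_{\us}^1F(2-F)$ to $\Delta$. We write $x^+$ and $x^-$ for the positive and negative parts of $x$.

\medskip
\emph{Case 1: $\beta_1\ge0$.}
The contribution of $[\us,1]$ is at least $(2-F(1))\beta_1\eta$. On $[1,H]$, let $\rho=(2-z-F)/\varphi$. This function is right-continuous and has bounded variation. Since $\beta'=-\varphi u$ almost everywhere and $\beta(H)=0$,
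\[
-\int_1^H\beta u(2-z-F)\,ds=\frac12\int_1^H\rho\,(\beta^2)'\,ds=-\frac{(2-F(1))\beta_1^2}{2\varphi_1}-\frac12\int_{(1,H]}\beta^2\,d\rho.
\]
In this case $\gamma\le\varphi_1\eta$, so~\eqref{eq:square} is at least $-(\gamma^-)^2/\varphi_1$. Therefore
\begin{equation}\label{eq:case1}
\Delta\ge\int_1^HAu^2\,ds-\frac12\int_{(1,H]}\beta^2\,d\rho-\frac{(\gamma^-)^2}{\varphi_1}.
\end{equation}

For $\mathsf U_T$ we have $\gamma=0$, so Case~1 always applies. Also $\rho$ is decreasing, and $A\ge0$ by Claims~\ref{clm:A} and~\ref{clm:U}. This proves the claim for $\mathsf U_T$.

From now on the pair is $\mathsf P$. Put $x=s-1\in[0,13]$ and $y=x/(x+4)$. Claim~\ref{clm:P} gives
\begin{equation}\label{eq:phi}
1-y\le\frac{\varphi}{\varphi_1}\le1,\qquad \frac{(s-1)\varphi}{\varphi_1}\ge4y,\qquad 0\le\Big(\frac1\varphi\Big)'\le\frac1{(s+3)\varphi}\le\frac32.
\end{equation}
Let $N_\pm=\int_1^H(s-1)\varphi\,(u^\pm)^2$. We bound the three terms of~\eqref{eq:case1}.

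First, $A\ge(s-1)\varphi+2SF$. Also $S\ge s\varphi$, because $S(1)=\varphi_1$ and $\varphi$ decreases. Where $u<0$ we have $F>z$, and hence $A\ge3(s-1)\varphi$. So the first term is at least $N_++3N_-$.

Second, since $F$ is nonnegative and nondecreasing,
\[
d\rho\le\Big[\frac{1+1/s}{(s+3)\varphi}-\frac1{s^2\varphi}\Big]ds=\frac{1-3/s^2}{(s+3)\varphi}\,ds\le\frac32\,ds.
\]
Cauchy--Schwarz gives $\beta(s)^2\le(N_++N_-)\int_s^H\frac{\varphi(t)}{t-1}\,dt$. Integrating over $s$,
\[
\frac12\int_{(1,H]}\beta^2\,d\rho\le\frac34(N_++N_-)\int_1^H\varphi\le N_++N_-.
\]

Third, $\gamma^-\le\int_1^H(\varphi_1-\varphi)u^-$. By Cauchy--Schwarz and~\eqref{eq:phi},
\[
\frac{(\gamma^-)^2}{\varphi_1}\le N_-\int_1^H\frac{(\varphi_1-\varphi)^2}{\varphi_1(s-1)\varphi}\,ds\le N_-\int_0^{13}\frac y4\,dx=\Big(\frac{13}4-\log\frac{17}4\Big)N_-\le2N_-.
\]
Together these three bounds give $\Delta\ge0$.

\medskip
\emph{Case 2: $\beta_1<0$.}
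The contribution of $[\us,1]$ is now at least $2\beta_1\eta$. On $[1,H]$, write the integrand of $\Delta$ as $(A-\beta)u^2-2\beta u/s$. Monotonicity of $F$ gives
\[
\beta(s)=\beta_1+\int_1^s\varphi F-\int_1^s\varphi z\le S(s)F(s)-\int_1^s\varphi z.
\]
Hence
\[
A-\beta\ge B:=(s-1)\varphi+\int_1^s\varphi z.
\]
The function $s\varphi$ is increasing, since $(s+3)\varphi$ is. So
\[
-\int_1^H\frac{2\beta u}{s}\,ds=\int_1^H\frac{(\beta^2)'}{s\varphi}\,ds\ge-\frac{\beta_1^2}{\varphi_1}.
\]
By~\eqref{eq:square} and Cauchy--Schwarz,
\[
\Delta\ge\int_1^HBu^2-\frac{\gamma^2}{\varphi_1}\ge(1-I)\int_1^HBu^2,\qquad I=\int_1^H\frac{(\varphi_1-\varphi)^2}{\varphi_1B}\,ds.
\]
Using~\eqref{eq:phi} and the inequality $(t+4)^2\ge12(t+1)$, we get
\[
\frac{B}{\varphi_1}\ge4y+\int_0^x\frac{4t\,dt}{(t+1)(t+4)}\ge4y+\int_0^x\frac{48t\,dt}{(t+4)^3}=4y+6y^2.
\]
Consequently
\[
I\le\int_0^{13}\frac{y^2\,dx}{4y+6y^2}=\int_0^{13}\frac{x\,dx}{10x+16}=\frac{13}{10}-\frac4{25}\log\frac{73}{8}<1,
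\]
because $\log(73/8)>2$. Thus $\Delta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By~\eqref{eq:mean}, $F^*$ has mean $\mu$. In both parts, $M^*$ is the normalization of~\eqref{eq:mixture} with the pair~\eqref{eq:choice}, and $\psi=0$ whenever $k>0$. By Claim~\ref{clm:upper}, $M^*$ is a best response to $F^*$ and earns the stated value. Since $\Delta$ is affine in the pair, Claim~\ref{clm:key} gives $\Delta\ge0$ for every $F\in\calF(\mu)$. By Claim~\ref{clm:expand}, $F^*$ is a best response to $M^*$.
\end{proof}

\section{Beyond Three Bidders}

\begin{theorem}[Exact solution for small means]\label{thm:small}
There is an absolute constant $c_0>0$ with the following property. Let $n\ge4$ and $\mu\le c_0n^{-6}e^{-n}$, and let $H>1$ solve $(1+\log H)/H=\mu$. Then a mixture of two-tier auctions forms an equilibrium with $F_{0,H}$. In particular, $V_n(\mu)=1-(1-1/H)^n$.
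\end{theorem}

\begin{theorem}[Sharp rate]\label{thm:rate}
There are truthful auctions $M_n$, $n\ge3$, and numbers $\delta_n\le(1+o(1))e^{-n}$, none of which depend on $\mu$, such that
\[
\Rev_F(M_n)\ge\mu-\delta_n(1-\mu)\qquad\text{for all }\mu\text{ and all }F\in\calF(\mu).
\]
Conversely, $V_n(\mu)\le\mu-e^{-n}(1-\mu)$ whenever $\mu\ge(n+1)e^{-n}$.
\end{theorem}

Our constant $c_0$ is very small, and we have not tried to optimize it.

\medskip
\noindent{\bf Proof overview.}
Both constructions make revenue nearly linear in $F$. The first (Sections~\ref{sec:cand-n} and~\ref{sec:proof-n}) randomizes the number of insiders and uses the telescoping identity
\begin{equation}\label{eq:telescope}
\sum_{r=2}^n\frac{C_r(x)}{r(r-1)}=\sum_{r=2}^n\Big(\frac{x^{r-1}}{r-1}-\frac{x^r}r\Big)=x-\frac{x^n}n.
\end{equation}
The second (Section~\ref{sec:rate}) gives nearly equal weight to all $n$ order statistics.

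\subsection{Candidate Equilibrium for Small Means}\label{sec:cand-n}

Let $K$ be a sufficiently large absolute constant, and put
\[
\varepsilon=\frac1n,\qquad s_0=Kn^3,\qquad \ell=n+\log s_0,\qquad s_1=s_0e^\ell=K^2n^6e^n.
\]
Take $c_0=K^{-2}$, so that $H>1/\mu\ge s_1$. Here $k=\us=0$. The outsiders' reserve $\tau$ has density $\vartheta(\tau)=1/(\ell\tau)$ on $[s_0,s_1]$, with CDF $\Theta$. For $2\le r<n$, let
\[
m_r=\int z^{n-r}\,d\Theta\ge1-\frac n{s_0},\qquad t_r(s)=\frac1{m_r}\int_s^Hz^{n-r}\,d\Theta\in[0,1].
\]
Let $Q_2$ equal $1/2$ on $[0,1]$, equal $(\log s)/(2z)$ on $(1,s_0]$, and be constant after $s_0$. Up to scale, this is the two-bidder reserve distribution of~\cite{BT}. The seller mixes three kinds of auctions:
\begin{enumerate}
\item[(a)] $\mathcal A(r,0,\tau)$ with weight $(1-\varepsilon)/(r(r-1)m_r)$, for each $2\le r<n$;
\item[(b)] $\mathcal A(2,\sigma,\tau)$ with weight $\varepsilon\,dQ_2(\sigma)/m_2$;
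\item[(c)] $\mathcal A(n,\sigma,\sigma)$ with weight $dQ(\sigma)$, where $Q$ is defined below.
\end{enumerate}
The measures $dQ_2$ and $dQ$ include atoms $Q_2(0)$ and $Q(0)$ at zero. Unmarked sums over $r$ run from $2$ to $n-1$. Define
\begin{align*}
G_r(s,x)&=\frac{1-\varepsilon}{r(r-1)}C_r(x)+\mathbf 1_{r=2}\,\varepsilon\big(Q_2(s)C_2(x)+sQ_2'(s)x^2\big),\\
\omega_r&=\frac{1-\varepsilon}{r(r-1)}+\mathbf 1_{r=2}\,\varepsilon Q_2(s_0),\qquad
Y_r^F(\tau)=\int_0^\tau G_r(s,F(s))\,ds.
\end{align*}
The total weight of (a) and (b) is $\Omega=\sum_r\omega_r/m_r$. Since $m_r\ge1-\varepsilon$ and $z(s_0)m_2\ge3/4$,
\begin{equation}\label{eq:Omega}
n\Omega\le n+\tfrac23\log s_0=\ell-\tfrac13\log s_0.
\end{equation}
With $S=Q+\Omega\Theta$, Claim~\ref{clm:loss} gives
\[
\Loss_F=\sum_r\frac1{m_r}\int F^{n-r}Y_r^F\,d\Theta+\int_0^H\big[S\,C_n(F)+sQ'F^n\big]ds.
\]
For $F^*=F_{0,H}$ and $\tau\ge s_0$, identity~\eqref{eq:primitive} gives $Y_r^{F^*}(\tau)=\omega_r\tau z(\tau)^r$. Expanding each product $F^{n-r}Y_r^F$ around $F^*$, we obtain
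\begin{equation}\label{eq:split}
\Loss_F-\Loss_{F^*}=\int_0^H\big[\Gamma_s(F)-\Gamma_s(z)\big]ds+X,
\end{equation}
where
\begin{align*}
\Gamma_s(x)&=\sum_rt_r(s)G_r(s,x)+s\vartheta(s)\sum_r\frac{\omega_r}{m_r}z^rx^{n-r}+S\,C_n(x)+sQ'x^n,\\
X&=\sum_r\frac1{m_r}\int(F^{n-r}-z^{n-r})(Y_r^F-Y_r^{F^*})\,d\Theta.
\end{align*}

On $[0,s_0]$, set
\[
Q=(1-\varepsilon)\Big(\frac1{n(n-1)}+W\Big),\qquad W=\frac1n\sum_{i\ge1}\frac{z^i}{n-1+i}.
\]
Up to scale, $W$ is the reserve distribution of~\cite{ABB1,BCTYZ}. On $[s_0,H]$, extend $Q$ continuously as the solution of the linear differential equation $\Gamma_s'(z)=1$. A prime on $\Gamma_s$ denotes its derivative in $x$. Explicitly, the equation is
\begin{equation}\label{eq:ode}
nz^{n-1}sQ'=1-\xi-s\vartheta z^{n-1}\sum_r\frac{(n-r)\omega_r}{m_r},\qquad \xi=\sum_rt_r\omega_rC_r'(z)+S\,C_n'(z).
\end{equation}

\begin{claim}\label{clm:Q}
The function $Q$ is nondecreasing. For $s\ge s_0$, we have $Q(s)\ge(\log K)/(2n)$ and $0\le\xi\le\varepsilon$.
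\end{claim}
\begin{proof}
Monotonicity on $[0,s_0]$ follows from the series. On $(1,s_0]$,
\[
Q=\frac{1-\varepsilon}{nz^{n-1}}\Big(\log s-\sum_{i=1}^{n-2}\frac{z^i}i\Big),
\]
so $(\log K)/(2n)\le Q(s_0)\le2(\log s_0)/n$.

Beyond $s_0$, as long as $Q\ge0$, equation~\eqref{eq:ode} gives $Q'\le2/(ns)$, and hence $Q\le2(\log s)/n$. Since $0\le C_r'(z)\le n^2/s$ for all $r\le n$,
\[
0\le\xi\le\frac{(2\Omega+Q)n^2}{s}\le\frac{4\ell n}{s_0}\le\frac1{3\ell}\le\varepsilon.
\]
The step $4\ell n/s_0\le1/(3\ell)$ holds for large $K$, because $\ell\le n(4+\log K)$. By~\eqref{eq:Omega}, the right side of~\eqref{eq:ode} is then at least $(\log s_0-1)/(3\ell)>0$. So $Q$ increases and never reaches zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:proof-n}

Put $D(s)=\Gamma_s(z)+(F-z)-\Gamma_s(F)$ and $\tilde u=\min\{1,n|u|\}$. Let $K'=(\log K)/64-2$, and take $K$ large enough that $K'\ge65$.

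\begin{claim}\label{clm:D}
Almost everywhere, $D\ge u^2/(4n)$ on $[0,s_0]$ and $D\ge K'\tilde u^2/n$ on $[s_0,H]$.
\end{claim}
\begin{proof}
For $s<s_0$, identity~\eqref{eq:telescope} gives
\[
\Gamma_s(x)=(1-\varepsilon)x+(1-\varepsilon)\big[WC_n(x)+(sW'-\tfrac1n)x^n\big]+\varepsilon\big[Q_2C_2(x)+sQ_2'x^2\big].
\]
If $s<1$, then $D=(1-\varepsilon)F^n/n+\varepsilon F^2/2$, as required.

If $1<s<s_0$, the series for $W$ gives $sW'-1/n=-(n-1)W(1-z)/z$. So the first bracket has derivative $n(n-1)Wx^{n-2}(z-x)/z$, and is maximized at $x=z$. The second bracket is a quadratic with slope $1$ at $x=z$. Its leading coefficient is $-(Q_2-sQ_2')$, and
\[
Q_2-sQ_2'=\sum_{i\ge0}\frac{z^i}{2(i+2)}\ge\frac14.
\]
Hence $D\ge\varepsilon u^2/4$.

Now let $s>s_0$. Put $q=1/s$ and $P_r(y)=1-C_r(1-y)$. Then
\[
R(y):=\Gamma_s(1)-\Gamma_s(1-y)=\sum_rt_r\omega_rP_r(y)+SP_n(y)+\sum_{d=1}^na_d\big(1-(1-y)^d\big)
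\]
for some $a_d\ge0$. By~\eqref{eq:ode}, $\sum_dda_dz^{d-1}=1-\xi$, so $1-\varepsilon\le\sum_dda_d\le2$. We have $R(0)=0$ and $R'(q)=1$. At $y=1-F(s)$, we have $D=R(y)-R(q)-(y-q)$.

The formula $P_r''(y)=r(r-1)(1-y)^{r-3}(1-(r-1)y)$ shows that on $[0,1/(2n)]$ every $P_r$ is convex. With Bernoulli's inequality, it also shows that $P_n''\ge n^2/4$ there. On this interval, therefore,
\[
R''\ge Qn^2/4-2n\ge2K'n.
\]
This proves the claim when $y\le1/(2n)$. It also shows that $R(q)\le q$.

Suppose that $y>1/(2n)$. Then $P_n(y)\ge P_n(1/(2n))\ge1/32$. We use three facts: $P_n\ge P_r$; $S\ge Q+\sum_r(1-t_r)\omega_r$; and $(1-x^d)/d\ge(1-x^n)/n$ for $d\le n$ and $x\in[0,1]$. They give
\begin{align*}
R(y)&\ge(1-\varepsilon)\Big[\sum_{r=2}^n\frac{P_r(y)}{r(r-1)}+\frac{1-(1-y)^n}n\Big]+(Q(s)-Q(0))P_n(y)\\
&=(1-\varepsilon)y+(Q(s)-Q(0))P_n(y),
\end{align*}
where the equality is~\eqref{eq:telescope}. Thus $D\ge(Q(s)-Q(0))/32-1/n\ge K'/n$.
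\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Claims~\ref{clm:upper} and~\ref{clm:Q}, the mixture is well defined and is a best response to $F^*$. By~\eqref{eq:u} and~\eqref{eq:split}, it remains to show that $X\le\int D$.

We have $|F^{n-r}-z^{n-r}|\le\tilde u$ and $1/m_r\le2$. Each $G_r$ is nondecreasing in $x$, and
\[
\sum_r\partial_xG_r\le1+2\varepsilon Q_2(s_0)\le\frac{2\ell}n.
\]
So $\sum_r|Y_r^F(\tau)-Y_r^{F^*}(\tau)|\le(2\ell/n)\int_0^\tau|u|$.

Let $U$ be the $L^2$ norm of $u$ on $[0,H]$, and let $\tilde U$ be that of $\tilde u$ on $[s_0,H]$. Hardy's inequality~\cite[Theorem~327]{HLP} states that the $L^2$ norm of $\tau\mapsto\frac1\tau\int_0^\tau|u|$ is at most $2U$. Hence
\[
X\le\frac4n\int_{s_0}^{s_1}\tilde u(\tau)\Big(\frac1\tau\int_0^\tau|u|\Big)d\tau\le\frac8n\,U\tilde U.
\]
On the other hand, Claim~\ref{clm:D} and $\tilde u\ge|u|$ give
\[
\int_0^HD\ge\frac1n\Big(\frac{U^2}4+64\tilde U^2\Big)\ge\frac8n\,U\tilde U.\qedhere
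\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

Order the values as $v_{(1)}\ge\dots\ge v_{(n)}$, breaking ties at random. For $2\le j<n$ and a parameter $\kappa>0$, define
\[
S_j(s)=\kappa\sum_{i\ge1}\frac{z(s)^i}{i+j},\qquad \alpha_j=\kappa\Big(1-\frac1j\Big).
\]
Let $T_j>1$ solve $S_j(T_j)=1$, so that $S_j$ is a CDF on $[1,T_j]$.

The auction $\mathcal B_j$ sets $m=v_{(j+1)}$ and maps $[1,T_j]$ increasingly and affinely onto $[m,1]$. Its threshold $\tau$ is the image of a sample from $S_j$. If $v_{(1)}>\tau$, the highest bidder wins. Otherwise the winner is uniform among the top $j$ bidders. This is the pooling auction of~\cite{ABB2}, run on the top $j$ bidders.

A bidder in the top $j$ does not affect $m$, so the allocation is monotone. With the standard threshold payments, $\mathcal B_j$ is truthful. Its revenue is $m$ if no bid exceeds $\tau$, it is $\tau-(\tau-m)/j$ if exactly one does, and it is $v_{(2)}$ otherwise.

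The next claim is a conditional form of the regret analysis in~\cite{ABB2}. We include a proof.

\begin{claim}\label{clm:pool}
For every $F$ on $[0,1]$,
\[
1-\Rev_F(\mathcal B_j)\le\alpha_j\E[1-v_{(1)}]+\Big(1-\alpha_j+\frac{j\alpha_j}{T_j}\Big)\E[1-v_{(j+1)}].
\]
\end{claim}
\begin{proof}
Generate the values from i.i.d.\ uniform quantiles, and condition on the $(j+1)$st highest quantile. The top $j$ values, in random order, are then i.i.d.\ on $[m,1]$. If $m=1$, the revenue is $1$ and the conditional inequality is trivial.

Otherwise, drop the index $j$ from $S,T,\alpha$, rescale to $[1,T]$, and let $G$ be the conditional CDF. The expected rescaled revenue is
\[
1+\int_1^T\big[S(1-C_j(G))+(s-1)S'(1-G^{j-1})\big]ds.
\]
Since $\int_1^T(S+(s-1)S')=T-1$, the expectation of $(T-\text{revenue})-\alpha(T-\text{highest value})$ is
\begin{equation}\label{eq:pool}
\int_1^T\big[S\,C_j(G)+(s-1)S'G^{j-1}-\alpha G^j\big]ds.
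\end{equation}
The series for $S$ gives $j(1-z)S+szS'=\kappa z$. So the derivative of the integrand in $G$ is $j((j-1)S+\alpha)G^{j-2}(z-G)$, and the integrand is maximized at $G=z$.

Write $\zeta=z(T)$. At $G=z$, the first two terms sum to $(sSz^j)'$ and integrate to $T\zeta^j$. Integration by parts and $S(T)=1$ give
\[
\int_1^Tz^j\,ds=T\zeta^j-j\sum_{i\ge j}\frac{\zeta^i}i=\zeta^j\Big(T-1-\frac j\kappa\Big).
\]
So~\eqref{eq:pool} is at most $(T-1)(C_j(\zeta)-\alpha\zeta^j)$. Since $C_j\le1$ and $\zeta^j\ge1-j/T$, this is at most $(T-1)(1-\alpha+j\alpha/T)$. Multiply by $(1-m)/(T-1)$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Choose $\kappa$ so that all $\alpha_j<1$ and $\sum_{j=2}^{n-1}\alpha_j/(1-\alpha_j)=1$. Let $M_n$ run the plain second-price auction with probability $1/n$, and $\mathcal B_j$ with probability $1/(n(1-\alpha_j))$. These probabilities sum to $1$. By Claim~\ref{clm:pool},
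\[
1-\Rev_F(M_n)\le\frac{1+\delta_n}n\sum_{i=1}^n\E[1-v_{(i)}]=(1+\delta_n)(1-\mu),\qquad \delta_n=\max_j\frac{j\alpha_j}{(1-\alpha_j)T_j}.
\]

We now estimate $\delta_n$. Let $\gamma_E$ be Euler's constant. The equation for $\kappa$ can be written as
\[
\frac1\kappa=\sum_{j=2}^{n-1}\frac{1-1/j}{1-\alpha_j}=\sum_{j=2}^{n-1}\Big(1-\frac1j\Big)+1-\sum_{j=2}^{n-1}\frac{\alpha_j}{j(1-\alpha_j)}.
\]
The first equality gives $\kappa=O(1/n)$. The second then gives $1/\kappa=n-\log n-\gamma_E+o(1)$.

Since $S_j(s)\le\kappa\log s$, we have $T_j\ge e^{1/\kappa}$. So $\zeta=z(T_j)$ satisfies $\zeta^j\ge1-ne^{-1/\kappa}$. From $S_j(T_j)=1$ and $\sum_{i\le j}1/i\ge\log j+\gamma_E$, we get, uniformly in $j$,
\[
\log T_j=\frac{\zeta^j}\kappa+\sum_{i=1}^j\frac{\zeta^i}i\ge\zeta^j\Big(\frac1\kappa+\log j+\gamma_E\Big)=n+\log\frac jn-o(1).
\]
Thus $j/T_j\le(1+o(1))ne^{-n}$. Also $\alpha_j/(1-\alpha_j)\le(1+o(1))/n$. Hence $\delta_n\le(1+o(1))e^{-n}$.

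For the converse, take $H=e^n$. If $\mu\ge(n+1)e^{-n}$, then by~\eqref{eq:mean} some $k\in[0,1)$ gives $F_{k,H}$ mean $\mu$. Claim~\ref{clm:upper} yields
\[
\frac{1-V_n(\mu)}{1-\mu}\ge\frac{(1-e^{-n})^n}{1-(n+1)e^{-n}}\ge\frac{1-ne^{-n}}{1-(n+1)e^{-n}}\ge1+e^{-n}.\qedhere
\]
\end{proof}

\section{Discussion}

With three bidders, the second-price format is max-min optimal once reserves may be personalized. The seller's guarantee is then as high as it would be if she were told the distribution before choosing an auction. Both statements extend to any number of bidders when the mean is small enough.

\paragraph{Four or more bidders.}
For a fixed mean, Theorem~\ref{thm:rate} shows that learning the distribution improves the guarantee by at most $o(e^{-n})$. We do not know whether the improvement is zero.

\begin{question}
For every $n\ge4$ and every $\mu$, does some truthful auction guarantee the min-max revenue of~\cite{CY}?
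\end{question}

\paragraph{Reserves that depend on bids.}
Our exact solutions draw all reserves before seeing the bids. The auction of Theorem~\ref{thm:rate} instead sets its threshold from a losing bid.

\begin{question}
For a fixed mean and large $n$, can personalized reserves drawn in advance be max-min optimal?
\end{question}

\end{document}
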